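\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A short proof for reaction-interface systems]
{A short proof of global existence and uniqueness for one-dimensional
reaction-interface systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Ninomiya and Wu proved that a one-dimensional free boundary problem
for excitable media has a unique global weak solution, whose interfaces may
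collide and annihilate. We give a short, self-contained proof of their
theorem. An integer-valued height function sorts the interfaces into
finitely many layers. Each layer is obtained from the preceding ones, for
all time, by solving scalar ordinary differential equations, and
annihilation amounts to taking the minimum of two arrival times. The
solution never has to be continued, restarted or glued. Uniqueness reduces
to Gronwall's inequality for an arrival time.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Waves in an excitable medium typically destroy each other when they meet
head on. Interface models describe this by the collision and disappearance
of two boundary points of the excited region. We consider the
reaction-interface system
\begin{equation}\label{SLP}
\begin{cases}
V=W(v),& x\in\partial\Omega(t),\ t>0,\\
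v_t=g(\one_{\Omega(t)},v),& x\in\R,\ t>0,
\end{cases}
\end{equation}
in which $\Omega(t)\subset\R$ is the excited region, $V$ is the outward
velocity of its boundary, and
\[
W(v)=a-bv,\qquad g(u,v)=g_1u-f(v),\qquad f(v)=\frac{g_2v}{g_3v+g_4}.
\]
The constants $a,b,g_1,\dots,g_4$ are positive and satisfy
\begin{itemize}
\item[\bf(A)] $g_1g_3>g_2$.
\end{itemize}
This is the one-dimensional case of a singular limit of a
FitzHugh--Nagumo type system, derived formally in \cite{CKN}. See \cite{NW}
for its curved traveling waves in the plane, and \cite{CNW2,CNW3} for the
global dynamics and the entire solutions of \eqref{SLP}.

X.~Chen and Gao \cite{CG} studied the well-posedness of a related problem,
in which interfaces can also nucleate. For \eqref{SLP}, Y.-Y.~Chen, Ninomiya
and Wu \cite{CNW} introduced a different notion of weak solution and proved
global existence and uniqueness, provided that no interface is initially at
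rest. Their proof, the only one we know, advances from one collision to the
next. It constructs a local classical solution, obtains Lipschitz bounds
from explicit formulas for $v$, shows that no interface stops before or at
the first collision, restarts there, and glues the pieces. For uniqueness it
classifies the local shapes of a weak interface and compares two solutions
by a series of test function estimates.

The purpose of this paper is to prove the same results more simply. We write
$\one_{\Omega(t)}$ as the parity of an integer height, which increases by
one whenever an interface passes. Let $T_n(x)$ be the time at which the
height at $x$ reaches $n$. Since $v$ does not diffuse, the medium ahead of
the interfaces forming the graph of $T_n$ is determined by
$T_1,\dots,T_{n-1}$. The problem is therefore triangular in $n$, and a
finite induction (Lemma~\ref{lem:layers}) solves it for all $t\ge0$,
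collisions included. For uniqueness we read the weak formulation as an
identity between measures. It shows that the advancing phase is locally an
epigraph, whose boundary solves a scalar differential equation. One argument
then covers initial, regular and annihilation points.

Several ingredients come from earlier work. Arrival times are used in
\cite{NW,CNW}. The reason why an interface cannot stop, namely that $v$ is
Lipschitz in $x$ and strictly monotone in $t$ ahead of it, underlies
\cite[Proposition 3.8]{CNW}; we express it as a differential inequality. The
equation for the arrival time, and the exclusion of its local minima by the
non-nucleation condition, appear in the proofs of
\cite[Lemmas 3.7 and 3.16]{CNW}. Lifting cyclic states to a monotone integer
height is a known device for cellular automaton models of excitable media;
see the tournament expansion of Gravner, Lyu and Sivakoff \cite{GLS}. No
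result of these papers is used in our proofs.

Section~\ref{sec:results} contains the definitions and the two theorems,
which are proved in Section~\ref{sec:solutions}. Two routine verifications
are carried out in the Appendix.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main results}\label{sec:results}

We supplement \eqref{SLP} with the initial condition
\begin{equation}\label{ini}
\Omega(0)=\Omega_0,\qquad v(\cdot,0)=v_0,
\end{equation}
under the hypotheses of \cite{CNW}:
\begin{itemize}
\item[\bf(H1)] $\Omega_0=\bigcup_{j=1}^m(x^0_{2j-1},x^0_{2j})$ with
$x_1^0<\dots<x_{2m}^0$, and $v_0$ is non-negative, bounded and Lipschitz
on $\R$.
\item[\bf(H2)] $W(v_0(x_k^0))\ne0$ for $k=1,\dots,2m$.
\end{itemize}
Write $Q_T=\R\times[0,T]$, $Q=\R\times[0,\infty)$ and $B(x,r)=(x-r,x+r)$.

\begin{definition}\label{def:classical}
A \emph{classical solution} on $[0,T]$ is a pair $(\Omega,v)$ satisfying
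\eqref{ini} with the following properties. We have
$\Omega=\bigcup_{0\le t\le T}\Omega(t)\times\{t\}$ and
$\Omega(t)=\bigcup_{j=1}^m(x_{2j-1}(t),x_{2j}(t))$, where
$x_1<\dots<x_{2m}$ belong to $C^1([0,T])$ and
\begin{equation}\label{ode}
x_k'(t)=(-1)^kW\big(v(x_k(t),t)\big).
\end{equation}
Moreover, $v\in C(Q_T)$, and $v_t=g(\one_{\Omega(t)},v)$ at every point off
the curves $x=x_k(t)$.
\end{definition}

For a general set $\Omega\subset Q_T$, put
$\Omega(t)=\inte\{x\in\R: (x,t)\in\overline\Omega\}$. Let $X_T$ be the set
of pairs $(\Omega,v)$ such that
\begin{enumerate}
\item $v$ is continuous on $Q_T$ and Lipschitz in $x$;
\item $\Omega$ is an open subset of $Q_T$ with Lipschitz boundary;
\item $W(v)\ne0$ on the closure of
$\bigcup_{0\le t\le T}\partial\Omega(t)\times\{t\}$;
\item the initial condition \eqref{ini} holds.
\end{enumerate}
We denote the outer unit normal of $\Omega$ by $\nu=(\nu_1,\nu_2)$ and
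arclength by $d\sigma$. Note that $\one_{\Omega(t)}(x)=\one_\Omega(x,t)$ off
the null set $\partial\Omega$.

\begin{definition}\label{def:weak}
A pair $(\Omega,v)\in X_T$ is a \emph{weak solution} on $[0,T]$ if it has
the following two properties.

{\bf(C1)} For all $\varphi,\psi\in H^1((0,T);L^2(\R))$, with $\psi$
compactly supported in $Q_T$,
\begin{align}
\Big[\int_\R\one_{\Omega(t)}\varphi\,dx\Big]_0^T
&=\int_0^T\!\!\int_{\Omega(t)}\varphi_t\,dx\,dt
+\int_{\partial\Omega\cap\{0<t<T\}}W(v)\varphi\,|\nu_1|\,d\sigma,\label{w1}\\
\Big[\int_\R v\psi\,dx\Big]_0^T
&=\int_0^T\!\!\int_\R\big(v\psi_t+g(\one_{\Omega(t)},v)\psi\big)\,dx\,dt.
\label{w2}
\end{align}

{\bf(C2)} For every $r>0$ there is $\tau(r)>0$ such that, whenever
$B(x,r)\times\{s\}$ lies in $\Omega$ or in $Q_T\setminus\Omega$, the points
$(x,t)$ with $s\le t\le\min\{s+\tau(r),T\}$ lie in the same set.

A \emph{global weak solution} is a pair on $Q$ whose restriction to each
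$Q_T$ is a weak solution.
\end{definition}

\begin{remark}\label{rem:conventions}
These are the definitions of \cite{CNW}, with the following conventions made
explicit.

(i) Openness and boundaries are relative to $Q_T$. In (2), near each
boundary point $\Omega$ is the part of $Q_T$ on one side of a Lipschitz
graph, in suitable orthogonal coordinates.

(ii) As for classical solutions, (4) includes
$\Omega\cap\{t=0\}=\Omega_0\times\{0\}$. Otherwise one could delete a point
$(x,0)$ from $\Omega$ without changing $\Omega(0)$, and so disable the
non-nucleation condition {\bf(C2)} at that point.

(iii) In \cite{CNW}, a classical $v$ is required to be $C^1$ off the
interfaces. Under {\bf(H1)} this can only refer to the variable $t$: far
from $\Omega_0$, the function $v(\cdot,t)$ is the composition of $v_0$ with
a diffeomorphism, and so is no smoother than $v_0$.
\end{remark}

The results to be proved are \cite[Theorems 2.4 and 2.5]{CNW}.

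\begin{theorem}\label{thm:classical}
Under {\bf(H1)} and {\bf(H2)}, there is $T_A\in(0,\infty]$ such that, for
$0<T<T_A$, problem \eqref{SLP}, \eqref{ini} has exactly one classical
solution on $[0,T]$. It satisfies $v\ge0$.
\end{theorem}

\begin{theorem}\label{thm:weak}
Under {\bf(H1)} and {\bf(H2)}, problem \eqref{SLP}, \eqref{ini} has exactly
one global weak solution.
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Classical and weak solutions}\label{sec:solutions}

We first construct a global solution and then show that every classical or
weak solution agrees with it. Both parts use the following elementary lemma,
proved in the Appendix.

\begin{lemma}\label{lem:ode}
For a measurable $u:[0,T]\to\{0,1\}$ and a given $w(0)\ge0$, the equation
$w'=g(u,w)$ has a unique absolutely continuous solution on $[0,T]$. It
satisfies $w\ge0$ and $|w'|\le g_1$. For two such pairs $(u,w)$ and
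$(\bar u,\bar w)$,
\[
|w(t)-\bar w(t)|\le|w(0)-\bar w(0)|+g_1\int_0^t|u-\bar u|\,ds .
\]
\end{lemma}

\subsection{The global existence of solutions}

\begin{proposition}\label{prop:existence}
There is a global weak solution $(\Omega,v)$ with $v\ge0$. It is a classical
solution on $[0,T]$ for all $T$ less than some $T_A\in(0,\infty]$.
\end{proposition}

We begin by sorting the interfaces. By \eqref{ode}, the $k$th one should
start in the direction
\[
e_k:=\sgn\big((-1)^kW(v_0(x_k^0))\big)\in\{-1,1\}.
\]
Define the initial height and its superlevel sets by
\[
h(x):=2m-\sum_{k:\,x_k^0<x}e_k\quad(x\notin\partial\Omega_0),\qquad
K_n:=\overline{\{h\ge n\}},
\]
and let $N:=\max h$. The function $h$ is non-negative, is odd exactly on
$\Omega_0$, and drops by one when $x_k^0$ is crossed in the direction $e_k$.
Hence $\R=K_0\supset\dots\supset K_N\ne\emptyset$, and each $x_k^0$ lies in
exactly one $\partial K_n$. In particular $K_n\subset\inte K_{n-1}$. At
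$x_k^0\in\partial K_n$, the outward directions of $K_n$ and $\Omega_0$ are
$e_k$ and $(-1)^k$, and they agree exactly when $n$ is odd. Thus
\begin{equation}\label{sign}
e_k=(-1)^{k+n-1},\qquad(-1)^{n-1}W(v_0(x_k^0))>0
\qquad\text{if }x_k^0\in\partial K_n.
\end{equation}

Given Lipschitz functions $0\equiv T_0\le T_1\le\dots\le T_n$ on $\R$, define
$u_n:Q\to\{0,1\}$ and $w_n:Q\to[0,\infty)$ by
\[
u_n:=\sum_{j=1}^n(-1)^{j-1}\one_{\{t\ge T_j(x)\}},\qquad
\partial_tw_n=g(u_n,w_n),\quad w_n(\cdot,0)=v_0 .
\]
Lemma~\ref{lem:ode} gives
\begin{equation}\label{lip}
|w_n(x,t)-w_n(y,t)|\le|v_0(x)-v_0(y)|+g_1\sum_{j=1}^n|T_j(x)-T_j(y)|,
\end{equation}
so $w_n$ is Lipschitz on all of $Q$. For $n\ge1$ it also gives
\begin{equation}\label{causal}
w_n=w_{n-1}\quad\text{on }\{t\le T_n(x)\}.
\end{equation}
The $n$th \emph{layer} and, for $n\ge1$, its \emph{speed} are
\[
\Gamma_n:=\{(x,T_n(x)):x\notin\inte K_n\},\qquad
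c_n:=(-1)^{n-1}W(w_{n-1}).
\]
Observe that $\Gamma_0=\emptyset$, and that $c_n$ involves only
$T_0,\dots,T_{n-1}$.

\begin{lemma}\label{lem:layers}
There are Lipschitz functions $0\equiv T_0\le\dots\le T_N$ and constants
$\delta_n>0$ such that the following hold for $1\le n\le N$.
\begin{itemize}
\item[\rm(i)] $T_n=0$ on $K_n$, and $T_n>T_{n-1}$ outside $K_n$.
\item[\rm(ii)] $c_n\ge\delta_n$ on $\Gamma_n$.
\item[\rm(iii)] $\Gamma_n$ consists of $C^1$ arcs $x=x_k(t)$, one for each
$x_k^0\in\partial K_n$, with
\begin{equation}\label{arc}
x_k'=e_k\,c_n(x_k,t),\qquad x_k(0)=x_k^0 .
\end{equation}
Over an unbounded component of $\R\setminus K_n$ there is one arc, defined
for all $t\ge0$. Over a bounded component there are two, which end where
they meet.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $T_0,\dots,T_{n-1}$ have been constructed. By \eqref{lip},
$c_n$ has a Lipschitz constant $L>0$ on $Q$. If $n\ge2$, then \eqref{causal}
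and (ii) give
\begin{equation}\label{barrier}
c_n=-c_{n-1}<0\quad\text{on }\Gamma_{n-1}.
\end{equation}
In the region $U:=\{t>T_{n-1}(x)\}$ we have $\partial_tc_n=bf(w_{n-1})$ for
odd $n$, and $\partial_tc_n=b(g_1-f(w_{n-1}))$ for even $n$. Hence, by
{\bf(A)},
\begin{equation}\label{accel}
\partial_tc_n\ge\mu:=b\min\Big\{f\Big(\frac a{2b}\Big),\,
g_1-\frac{g_2}{g_3}\Big\}>0\quad\text{in }U\cap\{c_n\le a/2\}.
\end{equation}
Set $\delta_n:=\min\{a/2,\ \mu/L,\ \min_k|W(v_0(x_k^0))|\}$.

For each $x_k^0\in\partial K_n$, solve \eqref{arc} for all $t\ge0$, ignoring
collisions. The function $s(t):=c_n(x_k(t),t)$ is locally Lipschitz, and
$s(0)\ge\delta_n$ by \eqref{sign}. Since $T_{n-1}=0$ near $x_k^0$, the curve
$(x_k(t),t)$ lies in $U$ on a maximal interval $(0,t^*)$ with $t^*>0$. For
almost every $t<t^*$ such that $|s(t)|<\delta_n$, \eqref{accel} yields
\[
s'(t)\ge\partial_tc_n(x_k(t),t)-L|x_k'(t)|\ge\mu-L|s(t)|>0 .
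\]
Therefore $s\ge\delta_n$ on $[0,t^*)$. If $t^*$ were finite, the curve would
reach $\Gamma_{n-1}$ at that time, contrary to \eqref{barrier}. So
$t^*=\infty$.

It follows that the inverse function $x_k^{-1}$ is defined on the whole
half-line issuing from $x_k^0$ in the direction $e_k$. It is strictly
monotone and $\delta_n^{-1}$-Lipschitz, and it exceeds $T_{n-1}$ except at
$x_k^0$. Put $T_n:=0$ on $K_n$ and, on each component $J$ of
$\R\setminus K_n$,
\[
T_n:=\min\{x_k^{-1}: x_k^0\in\partial J\}.
\]
If $J$ is bounded, one of the two functions increases from zero and the
other decreases to zero, so their graphs cross exactly once. Thus $T_n$ is
Lipschitz and satisfies (i)--(iii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:existence}]
Define
\[
\Gamma:=\Gamma_1\cup\dots\cup\Gamma_N,\qquad
\Omega:=\{u_N=1\}\setminus\Gamma,\qquad v:=w_N .
\]
The layers are pairwise disjoint: for $t>0$ by Lemma~\ref{lem:layers}(i),
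and for $t=0$ because the sets $\partial K_n$ are disjoint. Also, $\Gamma_n$
is the boundary of $\{t\ge T_n(x)\}$ in $Q$. Hence $u_N$ is locally constant
off $\Gamma$ and changes its value across each layer. So $\Omega$ is open
and has the Lipschitz boundary $\Gamma$. For $x\notin\partial\Omega_0$,
$u_N(x,0)$ is the parity of $h(x)$, which gives the initial condition. By
\eqref{causal}, $v=w_{n-1}$ on $\Gamma_n$, and so
\begin{equation}\label{speed}
(-1)^{n-1}W(v)=c_n\ge\delta_n\quad\text{on }\Gamma_n .
\end{equation}
Since $\partial\Omega(t)\times\{t\}\subset\Gamma$ and $v$ is Lipschitz, the
pair belongs to $X_T$ for every $T$. By \eqref{sign}, \eqref{arc} and
\eqref{speed}, every arc satisfies \eqref{ode}. On $[0,T]$ its speed is at
most $C:=a+b(\sup v_0+g_1T)$. In particular $\overline\Omega\cap Q_T$ is
compact.

We check {\bf(C1)}. Identity \eqref{w2} is an integration by parts in $t$.
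For almost every $x$, the function $\varphi(x,\cdot)$ is absolutely
continuous, while $u_N(x,\cdot)$ jumps by $(-1)^{n-1}$ at each positive
$T_n(x)$. Thus
\[
\Big[\int_\R u_N\varphi\,dx\Big]_0^T-\iint_{Q_T}u_N\varphi_t\,dx\,dt
=\sum_{n=1}^N(-1)^{n-1}\int_{\{0<T_n<T\}}\varphi(x,T_n(x))\,dx .
\]
This is \eqref{w1}, because on $\Gamma_n$ we have
$|\nu_1|\,d\sigma=|T_n'|\,dx=dx/c_n$ and $W(v)=(-1)^{n-1}c_n$.

To check {\bf(C2)}, let $B(y,r)\times\{s\}$ lie in $\Omega$ or in its
complement. An arc that continues beyond time $s$ has different values of
$u_N$ on its left and on its right, so it is outside $B(y,r)$ at time $s$.
Hence the set $\{s\le t\le T,\ |x-y|<r-C(t-s)\}$ meets $\Gamma$ in at most
finitely many points, all on its base, and $u_N$ is constant on the rest of
it. So we may take $\tau(r)=r/(2C)$.

Finally, let $T_A$ be the first time at which two arcs meet, with
$T_A=\infty$ if none do. Before that time all $2m$ arcs are defined and keep
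their order, so the solution is classical.
\end{proof}

\begin{remark}
The construction also shows that the Lipschitz bound for $v$ and the lower
bound for the speeds are uniform on $0\le t<\infty$. Two interfaces
annihilate each other exactly when their initial positions bound a component
of some $\R\setminus K_n$, which depends only on the signs $e_k$.
\end{remark}

\subsection{The uniqueness of solutions}

We prove uniqueness in a class that contains both kinds of solutions. Call
$(\Omega,v)$ a \emph{distributional solution} on $[0,T]$ if $v\in C(Q_T)$,
conditions (2), (4) and {\bf(C2)} hold, and {\bf(C1)} holds for
$\varphi,\psi\in C_c^\infty(\R\times(0,T))$. Weak solutions obviously belong
to this class. For classical solutions we have the next lemma, proved in the
Appendix.

\begin{lemma}\label{lem:cd}
Every classical solution is a distributional solution.
\end{lemma}

\begin{proposition}\label{prop:unique}
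Let $(\Omega,v)$ be the solution constructed above, and let
$(\wt\Omega,\wt v)$ be a distributional solution on $[0,T]$. Then
$\wt\Omega=\Omega$ in $\{t<T\}$ and $\wt v=v$ in $Q_T$.
\end{proposition}

Two facts about a distributional solution $(\Omega,v)$ will be used
repeatedly. First, by \eqref{w2}, for almost every $x$ the function
$v(x,\cdot)$ is the solution of Lemma~\ref{lem:ode} with
$u=\one_\Omega(x,\cdot)$. Second, by (2), each of the two \emph{phases}
$\Omega$ and $Q_T\setminus\overline\Omega$ is, in $\{0<t<T\}$, the interior
of its closure and the exterior of the other phase. In a rectangle where
$W(v)\neq0$, the \emph{advancing phase} is $\Omega$ if $W(v)>0$, and
$Q_T\setminus\overline\Omega$ if $W(v)<0$.

\begin{lemma}\label{lem:graph}
Let $(\Omega,v)$ be any distributional solution. Suppose that
$|W(v)|\ge\kappa>0$ in an open rectangle $R=I\times(t_0,t_1)\subset Q_T$,
and let $P$ be the advancing phase. Then
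\[
P\cap R=\{(x,t)\in R:t>\theta(x)\}
\]
for a Lipschitz function $\theta:I\to[t_0,t_1]$. In the open set
$\{t_0<\theta<t_1\}$, the function $\theta$ has no local minimum, and
\begin{equation}\label{eikonal}
|\theta'(x)|=\frac1{|W(v(x,\theta(x)))|}\quad\text{a.e.}
\end{equation}
\end{lemma}

\begin{proof}
Put $p:=\one_P$. By the Gauss--Green formula, the distributional gradient of
$\one_\Omega$ in $R$ is the measure $-\nu\,d\sigma$ on $\partial\Omega$. So
\eqref{w1} says that
\begin{equation}\label{measure}
p_t=|W(v)|\,|p_x|\quad\text{as measures in }R.
\end{equation}
Hence $p_t+\xi p_x\ge0$ for every constant $\xi$ with $|\xi|\le\kappa$.
Mollifying, we find $p(y,s)\le p(x,t)$ for any two points of
$R\setminus\partial\Omega$ with $t>s+|x-y|/\kappa$. Thus, if
$(y,s)\in P\cap R$, the open cone $\{t>s+|x-y|/\kappa\}\cap R$ lies in
$\overline P$, and therefore in $P$. Being open, $P\cap R$ is the union of
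these cones. This proves the first assertion, with
\[
\theta(x):=\min\Big\{t_1,\ \inf_{(y,s)\in P\cap R}
\big(s+|x-y|/\kappa\big)\Big\}.
\]
On the part of the graph of $\theta$ inside $R$, the measures $p_t$ and
$|p_x|$ are $dx$ and $|\theta'|\,dx$. So \eqref{measure} gives
\eqref{eikonal}.

Suppose that $t_0<\theta(y)<t_1$ and $\theta\ge\theta(y)$ on
$B(y,r)\subset I$. For $t_0<s<\theta(y)<t<t_1$, the point $(y,t)$ lies in
$P$, while $B(y,r)\times\{s\}$ lies in the other phase. This contradicts
{\bf(C2)} once $t-s<\tau(r)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unique}]
Let $t_0\in[0,T]$ be the largest time such that
$\one_{\wt\Omega}=\one_\Omega$ a.e.\ in $\{0<t<t_0\}$. By the two facts
above, the initial condition and continuity, $\wt\Omega=\Omega$ in
$\{t<t_0\}$ and $\wt v=v$ in $\{t\le t_0\}$. Assume for contradiction that
$t_0<T$, and let $Z$ be the finite set $\{x:(x,t_0)\in\Gamma\}$.

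\smallskip
{\bf Step 1: away from $Z$.} For every $r>0$ there is $\eta(r)>0$ such that
\begin{equation}\label{away}
\one_{\wt\Omega}(x,t)=\one_\Omega(x,t)=\one_\Omega(x,t_0)
\quad\text{if }\dist(x,Z)\ge r,\ \ 0<t-t_0<\eta(r).
\end{equation}
For $t_0=0$ this is {\bf(C2)}. For $t_0>0$, use the smaller of the values
$\tau(r/2)$ of the two solutions. Since $\Gamma\cap Q_T$ is compact, we can
choose $s\in(0,t_0)$ with $t_0-s<\tau(r/2)$ such that
$B(x,r/2)\times[s,t_0]$ misses $\Gamma$ whenever $\dist(x,Z)\ge r$. Now apply
{\bf(C2)} to both solutions at time $s$.

\smallskip
{\bf Step 2: near $Z$.} By \eqref{speed}, $W(\wt v)=W(v)\ne0$ on
$Z\times\{t_0\}$. Choose $\rho,\kappa>0$ and $t_1\in(t_0,T)$ such that the
rectangles $R_z:=B(z,2\rho)\times(t_0,t_1)$, $z\in Z$, are disjoint, and in
each of them $W(v)$ and $W(\wt v)$ have the same sign and modulus at least
$\kappa$. Decrease $t_1$ so that $t_1-t_0<\eta(\rho)$. Fix $z\in Z$, and let
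$\theta$ and $\wt\theta$ be given by Lemma~\ref{lem:graph} in $R_z$. We claim
that $\theta=\wt\theta$.

At time $t_0$, each half of $B(z,2\rho)\setminus\{z\}$ lies in a single phase
of the constructed solution. If this is the advancing phase, then
\eqref{away}, with $r$ arbitrarily small, gives $\theta=\wt\theta=t_0$ on
that half. At least one half is of this kind. Indeed, $(z,t_0)$ lies on an
arc $x_k$ of some $\Gamma_n$. By \eqref{speed}, the advancing phase near this
point is $\{t\ge T_n(x)\}\setminus\Gamma_n$, which contains
$(z-\varepsilon e_k,t_0)$ for small $\varepsilon>0$. By continuity,
\[
\theta(z)=\wt\theta(z)=t_0 .
\]

It remains to treat a half $J$ that is not in the advancing phase. By
symmetry let $J=(z,z+2\rho)$. By \eqref{away}, $\theta>t_0$ on $J$ and
$\theta=t_1$ on $[z+\rho,z+2\rho)$. If $\theta(y)<\theta(x)$ for some $x<y$
in $J$, then the minimum of $\theta$ over $[x,z+\rho]$ would be attained at
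an interior point, with a value in $(t_0,t_1)$. Lemma~\ref{lem:graph}
excludes this. So $\theta$ is non-decreasing on $J$, and so is $\wt\theta$
for the same reason.

Below both graphs the two solutions are in the same phase. By
Lemma~\ref{lem:ode}, for almost every $x\in J$ we therefore have $v=\wt v$ at
$(x,\min\{\theta(x),\wt\theta(x)\})$, and hence
\[
|v(x,\theta(x))-\wt v(x,\wt\theta(x))|\le g_1|\theta(x)-\wt\theta(x)| .
\]
As long as $\theta,\wt\theta<t_1$, \eqref{eikonal} now gives
\[
|\theta'-\wt\theta'|\le\frac{bg_1}{\kappa^2}\,|\theta-\wt\theta|
\quad\text{a.e.}
\]
By Gronwall's inequality the two functions agree until they reach $t_1$,
where both remain. This proves the claim.

\smallskip
Thus $\wt\Omega=\Omega$ in every $R_z$, and by \eqref{away} also in the rest
of $\{t_0<t<t_1\}$. This contradicts the maximality of $t_0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:classical} and~\ref{thm:weak}]
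Existence and non-negativity are given by
Proposition~\ref{prop:existence}. A classical solution on $[0,T]$, $T<T_A$,
equals the constructed one by Lemma~\ref{lem:cd},
Proposition~\ref{prop:unique} and the continuity of its interfaces at $t=T$.
A global weak solution equals it by Proposition~\ref{prop:unique}, applied
for every $T$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:ode}]
Since $g(u,w)>0$ for $-g_4/g_3<w<0$, no solution can leave $[0,\infty)$. The
function $f$ is Lipschitz on a neighborhood of this half-line, and
$0\le f<g_1$ on it by {\bf(A)}. So Picard iteration gives a unique solution
on $[0,T]$, and $|w'|\le g_1$. As $f$ is increasing,
$|w-\bar w|'\le g_1|u-\bar u|$ almost everywhere. Integration gives the
estimate.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cd}]
Conditions (2) and (4) are clear, and {\bf(C2)} holds with $\tau(r)=r/C$ for
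any $C>\max_{k,t}|x_k'(t)|$. For smooth $\varphi$, \eqref{ode} gives
\[
\frac d{dt}\int_{\Omega(t)}\varphi\,dx
=\int_{\Omega(t)}\varphi_t\,dx+\sum_{k=1}^{2m}\big(W(v)\varphi\big)(x_k(t),t).
\]
Since $|\nu_1|\,d\sigma=dt$ on each interface, integration yields
\eqref{w1}. By Sard's theorem, almost every $x$ is a regular value of all the
$C^1$ functions $x_k$, so the segment $\{x\}\times[0,T]$ meets the interfaces
finitely often. For such $x$, the continuous function $v(x,\cdot)$ solves
$v_t=g(\one_{\Omega(t)},v)$ except at finitely many times. As in the
preceding proof it is non-negative and $g_1$-Lipschitz, and integration by
parts in $t$ gives \eqref{w2}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
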